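\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
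\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}

\title[Invariants of polytopal algebras]{Invariants of polytopal algebras of arbitrary polytopes with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 13F55, 14M25, 20F55, 52B15}
\keywords{Reflection group, polytopal algebra, Stanley--Reisner ring, Koszul homology, weight polytope}

\begin{document}

\begin{abstract}
Let $W$ be a finite reflection group and $P$ any $W$-symmetric polytope.
We construct an explicit homomorphism from the polytopal algebra of $P/W$ to the invariants in the polytopal algebra of $P$.
We prove that the two graded algebras are isomorphic if and only if each reflection moves exactly two facets at every vertex it fixes.
In that case the isomorphism extends to the full Koszul homology.
This settles a question of Gong.
The criterion holds for all simple polytopes and for all non-degenerate ones, and we translate it into a condition on the Coxeter diagram for weight polytopes.
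We also show that a polytopal algebra of type $H_3$ is not the cohomology ring of any space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(V,\ip{-,-})$ be a Euclidean space of dimension $n$, and let $Q\subset V$ be an $n$-dimensional polytope.
Write $\ell_F$ for the outer unit normal of a facet $F$.
The \textbf{Stanley--Reisner ring} $\SR(Q)$ is the polynomial ring $\R[X_F]$ on the facets, modulo the products $X_{F_1}\cdots X_{F_p}$ with $F_1\cap\dots\cap F_p=\emptyset$.
Following \cite[\S5]{Gon26}, the \textbf{polytopal algebra} of $Q$ is
\[
\A(Q)=\SR(Q)\Big/\Bigl(\sum_F\ip{\xi,\ell_F}X_F:\ \xi\in V\Bigr),\qquad \deg X_F=1 .
\]
For simple rational $Q$ this is the real cohomology ring of the toric variety of $Q$ \cite[\S10]{Dan78}.
For non-simple $Q$ it is infinite-dimensional, so arguments based on Poincar\'e duality are not available.

Let $W\subset O(V)$ be a finite reflection group with unit simple roots $\alpha_k$, $k\in K$, and closed fundamental chamber $C$.
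We do not assume that $W$ is crystallographic, or that its roots span $V$.
Parabolic subgroups are therefore covered without extra notation.
Let $P$ be an $n$-dimensional $W$-stable polytope, and identify $P/W$ with $P\cap C$.
The polytope $P$ is \textbf{non-degenerate} if none of its vertices is fixed by a reflection of $W$.

Horiguchi--Masuda--Shareshian--Song \cite{HMSS24} proved that $\A(P/W)\cong\A(P)^W$ for permutohedra of classical type and their parabolic symmetry groups.
Further cases are due to Song \cite{Son22} and Gui--Hu--Liu \cite{GHL24}.
Gong \cite{Gon26} established the isomorphism for polygons and for polytopes that are both simple and non-degenerate.
He then asked for which $W$-symmetric polytopes it holds \cite[Question 1]{Gon26}.
We answer this question completely.

The facets of $P/W$ come from the walls of $C$ and from the set $\F^+$ of facets $F$ of $P$ with $\ell_F\in C$; see Proposition~\ref{prop:facets}.
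We call the corresponding variables $Y_k$ and $X_F$.
Choose $\varpi_k\in V$ with $\ip{\varpi_k,\alpha_j}=\delta_{kj}$.
Our first result is that the formulas of \cite{HMSS24,Gon26} define a homomorphism with no hypothesis on $P$.

\begin{theorem}\label{thm:map}
For every $W$-symmetric polytope $P$ there is a homomorphism of graded algebras $\psi:\A(P/W)\to\A(P)^W$ with
\begin{equation}\label{eq:psi}
\psi(X_F)=\sum_{F'\in WF}X_{F'},\qquad
\psi(Y_k)=\sum_{F\in\F^+}\ \sum_{F'\in WF}\ip{\varpi_k,\ell_F-\ell_{F'}}X_{F'} .
\end{equation}
\end{theorem}

The algebra $\A(Q)$ is the part of homological degree zero of the bigraded algebra
\[
\T(Q)=\Tor^{\Sym V}_*\bigl(\SR(Q),\R\bigr),
\]
and we obtain $\psi$ by restricting a homomorphism $\Psi:\T(P/W)\to\T(P)^W$.

\begin{definition}
The polytope $P$ is \textbf{$W$-simple} if, whenever a reflection $r\in W$ fixes a vertex $\lambda$ of $P$, exactly two of the facets containing $\lambda$ are not $r$-stable.
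\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
For a $W$-symmetric polytope $P$ the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $P$ is $W$-simple.
\item[$(2)$] $\Psi:\T(P/W)\to\T(P)^W$ is an isomorphism.
\item[$(3)$] $\psi:\A(P/W)\to\A(P)^W$ is an isomorphism.
\item[$(4)$] $\A(P/W)$ and $\A(P)^W$ are isomorphic as graded algebras.
\item[$(5)$] Every invariant in $\A^2(P)$ is a sum of products of invariants in $\A^1(P)$.
\end{itemize}
\end{theorem}

Non-degenerate polytopes are vacuously $W$-simple, and simple polytopes are $W$-simple by Lemma~\ref{lem:Wsimple}.
So \emph{either one} of the two hypotheses in \cite{Gon26} is enough.
There are also many $W$-simple polytopes that satisfy neither, as the case of a single orbit shows.

\begin{corollary}\label{cor:weight}
Let $\lambda\in C$ be such that $P_\lambda=\conv(W\lambda)$ has dimension $n$, and put $I=\{k\in K:\ip{\lambda,\alpha_k}=0\}$.
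Then $\A(P_\lambda/W)\cong\A(P_\lambda)^W$ if and only if every connected component $D$ of $I$ in the Coxeter diagram is of type $A$, and the only node of $D$ adjacent to $K\setminus I$ is one of its end nodes.
\end{corollary}

For instance, the isomorphism holds for every hypersimplex.
It fails for the icosahedron, and for the root polytope of type $A_n$ with $n\ge4$.

\begin{remark}
Two results come closest to ours.
Gui \cite{Gui26} proved that $\A(P/W)$ and $\A(P)^W$ have the same Poincar\'e polynomial when $P$ is simple, and did so more generally for complete simplicial fans.
Crowley--Gong--Simpson \cite{CGS24} proved that $X_P/W\cong X_{P/W}$ for the toric varieties of lattice polytopes.
This gives an algebra isomorphism when $W$ is crystallographic and $P$ is simple and rational.
It says nothing about $\A(P)$ for non-simple $P$, since that algebra is then not the cohomology of $X_P$.
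\end{remark}

Our proof is local.
We realize $\T(Q)$ as the hypercohomology of a sheaf of Koszul complexes on $Q$, and compare the sheaves of $P$ and $P/W$ one point at a time.
Computing toric cohomology face by face with exterior algebras goes back to Danilov \cite[\S12]{Dan78}, and face rings of non-simple polytopes were studied by Ayzenberg--Buchstaber \cite{AB11}.
The new ingredient is a subsheaf that maps multiplicatively to both sides.

In Section~\ref{sec:faces}, we describe the facets of $P$ and $P/W$ through a given point.
In Section~\ref{sec:sheaves}, we introduce the Koszul sheaves.
In Section~\ref{sec:proofs}, we prove Theorems~\ref{thm:map} and \ref{thm:main}.
In Section~\ref{sec:weight}, we prove Corollary~\ref{cor:weight}.
In Section~\ref{sec:further}, we turn to two other issues raised in \cite{Gon26}.
We show that a polytopal algebra can fail to have a topological counterpart.
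We do not settle the question about permutation representations, for which we only give a negative example.

\section{Faces \& their stabilizers}\label{sec:faces}

Let $r_k$ be the reflection in $\alpha_k$ and $H_k$ its mirror.
For $x\in C$ put $K_x=\{k:x\in H_k\}$.
We use the following facts from \cite[\S1.12]{Hum90}.
Every $W$-orbit meets $C$ in exactly one point.
The stabilizer $W_x$ of $x\in C$ is generated by the $r_k$ with $k\in K_x$, and its reflections are the reflections of $W$ that fix $x$.

\begin{lemma}\label{lem:dominant}
For $x,\ell\in C$, the function $\ip{x,-}$ attains its maximum on the orbit $W\ell$ exactly at the points of $W_x\ell$.
\end{lemma}

\begin{proof}
Let $\ell'$ be a maximum point.
After moving $\ell'$ by an element of $W_x$, we may assume that $\ip{\ell',\alpha_k}\ge0$ for $k\in K_x$.
If $\ip{\ell',\alpha_k}<0$ for some $k\notin K_x$, then
\[
\ip{x,r_k\ell'}=\ip{x,\ell'}-2\ip{\ell',\alpha_k}\ip{x,\alpha_k}>\ip{x,\ell'},
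\]
which is impossible.
Hence $\ell'\in C$, so $\ell'=\ell$.
\end{proof}

Each facet of $P$ is $W$-conjugate to exactly one member of $\F^+$.

\begin{proposition}\label{prop:facets}\phantom{}
\begin{itemize}
\item[$(1)$] Let $x\in P\cap C$ and $F\in\F^+$.
If $x\notin F$, then no conjugate of $F$ contains $x$.
If $x\in F$, then the conjugates of $F$ containing $x$ are those in $W_xF$.
\item[$(2)$] The facets of $P/W$ are the sets $F\cap C$ for $F\in\F^+$, with normals $\ell_F$, and the sets $H_k\cap P\cap C$ for $k\in K$, with normals $-\alpha_k$.
\end{itemize}
\end{proposition}

\begin{proof}
$(1)$. Let $h_F$ be the maximum of $\ip{-,\ell_F}$ on $P$.
It is constant on $W$-orbits of facets.
If $x\in F'\in WF$, then Lemma~\ref{lem:dominant} gives $h_F=\ip{x,\ell_{F'}}\le\ip{x,\ell_F}\le h_F$.
Both inequalities are equalities, so $x\in F$ and $F'\in W_xF$.
The converse is clear.

$(2)$. By Lemma~\ref{lem:dominant}, the polytope $P\cap C$ is cut out of $C$ by the inequalities $\ip{x,\ell_F}\le h_F$ with $F\in\F^+$.
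By $(1)$ we have $F\subset W(F\cap C)$, so $F\cap C$ has dimension $n-1$.
The barycenter of $P$ is a $W$-fixed interior point.
Near it $P\cap C$ agrees with $C$, so every wall supports a facet, and no wall contains a facet of $P$.
\end{proof}

For a point $x$ of an $n$-dimensional polytope $Q$, let $L_x$ be the vector space with basis the $X_F$ such that $x\in F$.
Define
\begin{equation}\label{eq:fx}
f_x:V\to L_x,\qquad \xi\mapsto\sum_{F\ni x}\ip{\xi,\ell_F}X_F .
\end{equation}
The kernel $E_x$ of $f_x$ is the direction space of the smallest face containing $x$.
The cokernel $U_x$ is dual to the space of linear relations among the normals of the facets through $x$.
Thus $Q$ is simple if and only if $U_x=0$ for all $x$.
For $Q=P$, the map $f_x$ is $W_x$-equivariant.

\begin{lemma}\label{lem:Wsimple}
If $P$ is $W$-simple, then $W_x$ acts trivially on $U_x$ for every $x\in P$.
Every simple $W$-symmetric polytope is $W$-simple.
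\end{lemma}

\begin{proof}
Let $r$ be a reflection fixing $x$, with root $\alpha$.
Let $m$ be the number of pairs of facets through $x$ that $r$ interchanges.
Then $m$ is the dimension of the $(-1)$-eigenspace of $r$ on $L_x$.
Since $E_x$ is $r$-stable, either $\alpha\in E_x$ or $\alpha\perp E_x$.

If $\alpha\in E_x$, then $\alpha$ is orthogonal to the normal of every facet through $x$.
So $m=0$, and $r$ acts trivially on $U_x$.

If $\alpha\perp E_x$, then $f_x(\alpha)\ne0$.
Hence $m\ge1$, and the $(-1)$-eigenspace of $r$ on $U_x$ has dimension $m-1$.
In this case $r$ fixes pointwise the smallest face containing $x$, and in particular a vertex $\lambda$ of it.
Every facet through $x$ contains $\lambda$, so $m=1$ when $P$ is $W$-simple.
As $W_x$ is generated by reflections, the first claim follows.

If $P$ is simple and $x$ is a vertex, then $E_x=0$ and $U_x=0$.
The second case applies and gives $m=1$.
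\end{proof}

The next lemma is a well-known special case of Solomon's theorem on invariant forms \cite{Sol63}.

\begin{lemma}\label{lem:exterior}
Let $G$ be a group generated by reflections of $V$, and let $E\subset V$ be a $G$-stable subspace.
Then $(\Lambda E)^G=\Lambda(E^G)$.
\end{lemma}

\begin{proof}
The unit root $\alpha$ of a reflection $r\in G$ lies in $E$ or in $E^\perp$.
In the second case $r$ acts trivially on $E$.
In the first, $r\omega=\omega-2\,\alpha\wedge\iota_\alpha\omega$ for $\omega\in\Lambda E$, where $\iota_\alpha$ is the contraction.
If $r\omega=\omega$, then $\iota_\alpha\omega=\iota_\alpha(\alpha\wedge\iota_\alpha\omega)=0$.
So an invariant $\omega$ is killed by $\iota_\alpha$ for every root $\alpha\in E$.
This means that $\omega$ lies in the exterior algebra of their common orthogonal complement in $E$, which is $E^G$.
The other inclusion is clear.
\end{proof}

\begin{example}
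Let $P=\conv(\pm e_1,\pm e_2,\pm e_3)$ be the octahedron.
The facets through $e_1$ have normals proportional to $(1,\pm1,\pm1)$.
The reflection exchanging $e_2$ and $e_3$ moves two of them, while the reflection $e_2\mapsto-e_2$ moves all four.
So $P$ is $W$-simple for the group of type $A_3$ with mirrors $x_i=\pm x_j$, but not for its full symmetry group of type $B_3$.
\end{example}

\section{Koszul sheaves}\label{sec:sheaves}

For a linear map $f:E\to L$ of finite-dimensional real vector spaces, let $\Kos(f)=\Sym L\otimes\Lambda E$ be its Koszul complex.
This is a differential graded algebra whose differential extends $f$.
We put $E$ in cohomological degree $-1$ and $L$ in cohomological degree $0$, and give both internal degree $1$.
There is an isomorphism of algebras
\begin{equation}\label{eq:kos}
\Sym(\coker f)\otimes\Lambda(\ker f)\xrightarrow{\ \cong\ }H\bigl(\Kos(f)\bigr),
\end{equation}
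natural for commutative squares of linear maps.
Indeed, the map is induced by the inclusion of $\Sym L\otimes\Lambda(\ker f)$.
It is bijective because $f$ is the direct sum of a zero map and an isomorphism.

Let $Q$ be an $n$-dimensional polytope with its Euclidean topology.
Let $\mathcal S_Q$ be the quotient of the constant sheaf $\R[X_F]$ on $Q$ by the ideal sheaf whose stalk at $x$ is generated by the $X_F$ with $x\notin F$.
Its stalk at $x$ is $\Sym L_x$.

\begin{definition}
The \textbf{Koszul sheaf} of $Q$ is the sheaf of differential graded algebras
\[
\K_Q=\mathcal S_Q\otimes\Lambda V,\qquad \partial\xi=\sum_F\ip{\xi,\ell_F}X_F\quad(\xi\in V).
\]
Its stalk at $x$ is $\Kos(f_x)$.
\end{definition}

In each internal degree, all the complexes of sheaves below are bounded.
We take hypercohomology $\mathbb H$ one internal degree at a time.
The hypercohomology of a sheaf of differential graded algebras is an algebra, and this structure is functorial.
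A morphism that is a quasi-isomorphism on every stalk induces an isomorphism on $\mathbb H$.

\begin{lemma}\label{lem:hyper}
The terms of $\K_Q$ have no higher cohomology, and $\Gamma(Q,\K_Q)=\SR(Q)\otimes\Lambda V$.
Hence $\mathbb H(Q,\K_Q)\cong\T(Q)$ as bigraded algebras, with $\A(Q)$ in cohomological degree zero.
\end{lemma}

\begin{proof}
For a monomial $m$, let $Z(m)$ be the intersection of the facets whose variables divide $m$, with $Z(1)=Q$.
As a sheaf of vector spaces, $\mathcal S_Q$ is the direct sum over all $m$ of the constant sheaves $\R$ on the closed sets $Z(m)$.
Each $Z(m)$ is empty or convex.
So $\mathcal S_Q$ has no higher cohomology, and its global sections have as a basis the monomials with $Z(m)\ne\emptyset$.
This is the monomial basis of $\SR(Q)$.
Finally, $\SR(Q)\otimes\Lambda V$ is the Koszul complex that computes $\T(Q)$.
\end{proof}

From now on $Q=P\cap C$, and the symbols $L_x,f_x,E_x,U_x$ refer to $P$.
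Let $\pi:P\to Q$ send a point to its conjugate in $C$.
The group $W$ acts on $\K_P$, covering its action on $P$, by $wX_F=X_{wF}$ and by its action on $\Lambda V$.
Put
\[
\K^W=(\pi_*\K_P)^W .
\]
Taking the germ at $x\in Q\subset P$ identifies the stalk $\K^W_x$ with $\Kos(f_x)^{W_x}$.
The map $\pi$ is proper with finite fibers, so $\pi_*$ is exact and preserves sheaf cohomology.
Since $\K^W$ is a direct summand of $\pi_*\K_P$, Lemma~\ref{lem:hyper} gives an isomorphism of algebras
\begin{equation}\label{eq:invariants}
\mathbb H(Q,\K^W)\cong\T(P)^W .
\end{equation}

\section{Construction of the isomorphism}\label{sec:proofs}

We connect $\K_Q$ and $\K^W$ through a third sheaf.
For $x\in Q$, let $L_x^+$ be the span of the $X_F$ with $F\in\F^+$ and $x\in F$.
By Proposition~\ref{prop:facets}.$(2)$, the stalk of $\K_Q$ at $x$ is the Koszul complex of
\begin{equation}\label{eq:gx}
g_x:V\to L_x^+\oplus\bigoplus_{k\in K_x}\R Y_k,\qquad
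\xi\mapsto\sum_{F\in\F^+,\,F\ni x}\ip{\xi,\ell_F}X_F-\sum_{k\in K_x}\ip{\xi,\alpha_k}Y_k .
\end{equation}
The second sum vanishes on $V^{W_x}$.
So $g_x$ restricts to a map $f_x^+:V^{W_x}\to L_x^+$.

Let $\B\subset\K_Q$ be the subsheaf with stalks
\[
\B_x=\Kos(f_x^+)=\Sym L_x^+\otimes\Lambda\bigl(V^{W_x}\bigr).
\]
These stalks do form a subsheaf.
An element of $\B_x$ is the germ of a constant expression in the variables $X_F$ and in vectors of $V^{W_x}$.
For $y$ near $x$ we have $W_y\subset W_x$, so the germ of the same expression at $y$ lies in $\B_y$.

\begin{lemma}\label{lem:iota}
The inclusion $\iota:\B\to\K_Q$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The quotient of the two-term complex $g_x$ by $f_x^+$ is
\[
V/V^{W_x}\to\bigoplus_{k\in K_x}\R Y_k,\qquad \xi\mapsto-\sum_{k\in K_x}\ip{\xi,\alpha_k}Y_k .
\]
This map is bijective, because the roots $\alpha_k$ with $k\in K_x$ are a basis of $(V^{W_x})^\perp$.
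Hence the inclusion of $f_x^+$ in $g_x$ induces isomorphisms on kernels and on cokernels.
Now apply \eqref{eq:kos}.
\end{proof}

For $F\in\F^+$ let $\overline X_F=\sum_{F'\in WF}X_{F'}$, which is a global section of $\K^W$.

\begin{lemma}\label{lem:beta}
There is a morphism $\beta:\B\to\K^W$ of sheaves of differential graded algebras given on the stalk at $x$ by $X_F\mapsto\overline X_F$ and $\xi\mapsto\xi$ for $\xi\in V^{W_x}$.
On the cohomology of this stalk it induces the inclusion
\begin{equation}\label{eq:local}
\Sym\bigl(U_x^{W_x}\bigr)\otimes\Lambda\bigl(E_x^{W_x}\bigr)\hookrightarrow\bigl(\Sym U_x\otimes\Lambda E_x\bigr)^{W_x}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:facets}.$(1)$, the germ of $\overline X_F$ at $x$ is zero if $x\notin F$, and is $\sum_{F'\in W_xF}X_{F'}$ otherwise.
The nonzero germs form a basis of $L_x^{W_x}$.
So $X_F\mapsto\overline X_F$ identifies $L_x^+$ with $L_x^{W_x}$.
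If $\xi\in V^{W_x}$ and $F'\in W_xF$, then $\ip{\xi,\ell_{F'}}=\ip{\xi,\ell_F}$.
Hence $f_x^+$ is identified with the $W_x$-invariant part $V^{W_x}\to L_x^{W_x}$ of $f_x$.
This gives a homomorphism of differential graded algebras
\[
\beta_x:\Kos(f_x^+)\to\Kos(f_x)^{W_x}.
\]
Taking invariants is exact, so $f_x^+$ has kernel $E_x^{W_x}$ and cokernel $U_x^{W_x}$.
By the naturality of \eqref{eq:kos}, the map $\beta_x$ induces \eqref{eq:local}.

It remains to check that the maps $\beta_x$ come from a morphism of sheaves.
Let $O$ be an open ball around $x$, so small that its translates by distinct cosets of $W_x$ are disjoint and that it meets no wall $H_k$ with $k\notin K_x$.
Sections of $\K^W$ over $O\cap Q$ are then the same as $W_x$-invariant sections of $\K_P$ over $O\cap P$.
Let $b(X,\xi)$ be a constant expression in the $X_F$ with $F\in\F^+$ and in vectors of $V^{W_x}$.
Then $b(\overline X,\xi)$ is such an invariant section.
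At every $y\in O\cap Q$, its germ is the image under $\beta_y$ of the germ of $b(X,\xi)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:map}}]
By Lemmas~\ref{lem:hyper}, \ref{lem:iota} and \ref{lem:beta} together with \eqref{eq:invariants}, we obtain a homomorphism of bigraded algebras
\[
\Psi=\mathbb H(\beta)\circ\mathbb H(\iota)^{-1}:\T(P/W)\longrightarrow\T(P)^W .
\]
Let $\psi$ be its part of cohomological degree zero.
For $F\in\F^+$, the variable $X_F$ is a global cycle of $\B$.
Therefore $\psi(X_F)=\overline X_F$.

The linear relation for $\xi=\varpi_k$ reads $Y_k=\sum_{F\in\F^+}\ip{\varpi_k,\ell_F}X_F$ in $\A(P/W)$.
It follows that $\psi(Y_k)=\sum_{F\in\F^+}\ip{\varpi_k,\ell_F}\overline X_F$.
Subtracting $\sum_{F'}\ip{\varpi_k,\ell_{F'}}X_{F'}$, which is zero in $\A(P)$, gives \eqref{eq:psi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
$(1)\Rightarrow(2)$.
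Let $x\in Q$.
By Lemma~\ref{lem:Wsimple}, the group $W_x$ acts trivially on $U_x$.
So the target of \eqref{eq:local} is $\Sym U_x\otimes(\Lambda E_x)^{W_x}$.
By Lemma~\ref{lem:exterior}, this equals the source.
Thus $\beta$ is a quasi-isomorphism, and $\Psi$ is an isomorphism.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.
The implication $(4)\Rightarrow(5)$ holds because $\A(P/W)$ is generated in degree one.

$(5)\Rightarrow(1)$.
Suppose that $P$ is not $W$-simple.
A reflection that fixes a vertex moves at least two facets through it, since their normals span $V$.
So there are a vertex $\lambda$ and a reflection $r$ fixing it, with root $\alpha$, such that $r$ interchanges two different pairs $\{F_1,F_1'\}$ and $\{F_2,F_2'\}$ of facets through $\lambda$.
Write $\ell_{F_i}-\ell_{F_i'}=c_i\alpha$, where $c_i\ne0$.
Define a real function $p$ on the facets of $P$ by
\[
p(F_1)=c_2,\qquad p(F_1')=-c_2,\qquad p(F_2)=-c_1,\qquad p(F_2')=c_1,
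\]
and by $p(F)=0$ on all other facets.
The facets in the support of $p$ have the common point $\lambda$, and $\sum_Fp(F)\ell_F=0$.
Hence $X_F\mapsto p(F)$ defines an algebra homomorphism $\A(P)\to\R$.

By averaging, every invariant in $\A^1(P)$ is a linear combination of the $\overline X_F$.
The values of $p$ sum to zero on each orbit of facets, so the homomorphism kills all these invariants.
But it sends the invariant $\sum_FX_F^2$ to $2c_1^2+2c_2^2\ne0$.
Therefore $(5)$ fails.
\end{proof}

\begin{remark}
The proofs of Lemmas~\ref{lem:iota} and \ref{lem:beta} show that $\coker g_x\cong U_x^{W_x}$.
In particular, $P/W$ is simple whenever $P$ is.
This was shown in \cite{Gon26} for non-degenerate polytopes and in dimension three, and in general in \cite{Gui26}.
\end{remark}

\section{Weight polytopes}\label{sec:weight}

In this section, $P=P_\lambda$ is as in Corollary~\ref{cor:weight}.
Since $P$ has dimension $n$, the roots span $V$, and no connected component of the Coxeter diagram lies in $I$.
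For $J\subset K$, let $W_J$ be the parabolic subgroup generated by the $r_k$ with $k\in J$.
Call $k\in K$ \textbf{admissible} if no connected component of $K\setminus\{k\}$ lies in $I$.

\begin{lemma}\label{lem:weightfacets}
The members of $\F^+$ are the faces $F_k=\conv(W_{K\setminus\{k\}}\lambda)$ with $k$ admissible, and $F_k$ has normal proportional to $\varpi_k$.
The facets through $\lambda$ are the $W_I$-conjugates of these.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominant}, a vector $\ell\in C$ with stabilizer $W_J$ is maximized on the face $\conv(W_J\lambda)$.
The direction space of this face is the sum of those irreducible summands of $\operatorname{span}(\alpha_k:k\in J)$ to which $\lambda$ has nonzero projection.
These summands correspond to the components of $J$ that are not contained in $I$.
So the face is a facet exactly when $J=K\setminus\{k\}$ with $k$ admissible.
All these facets contain $\lambda$, and Proposition~\ref{prop:facets}.$(1)$ gives the last claim.
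\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:weight}}]
By Theorem~\ref{thm:main}, we have to decide when $P$ is $W$-simple.
It is enough to look at the vertex $\lambda$.
Each reflection fixing $\lambda$ lies in $W_D$ for some component $D$ of $I$.

If $k\notin D$, then $W_D$ fixes every vector of $W_I\varpi_k$.
If $k\in D$, then $W_I\varpi_k=W_D\varpi_k$, and the differences of these vectors span the irreducible reflection representation of $W_D$.
So $W_D$ acts faithfully on this orbit, and each of its reflections moves at least two elements.
By Lemma~\ref{lem:weightfacets}, the polytope $P$ is therefore $W$-simple if and only if every component $D$ satisfies the following two conditions:
\begin{itemize}
\item[(a)] $D$ contains exactly one admissible node $k$.
\item[(b)] The reflections of $W_D$ act on $W_D\varpi_k$ as transpositions.
\end{itemize}

Assume (b), and let $N=|W_D\varpi_k|$.
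The simple reflections of $W_D$ are the edges of a connected graph on these $N$ points, and the Coxeter diagram of $D$ is the line graph of this graph, with all labels equal to $3$.
The diagram has no cycles, so the graph is a path and $D$ has type $A_{N-1}$.
The orbit of the $j$-th fundamental weight in type $A_{N-1}$ has $\binom Nj$ elements, so $k$ is an end node.
Conversely, (b) holds if $D$ has type $A$ and $k$ is an end node.

Now let $D$ have type $A$, with nodes $1,\dots,m$ in order.
Let $T\ne\emptyset$ be the set of nodes of $D$ adjacent to $K\setminus I$.
A node $k\in D$ is admissible if and only if each component of $D\setminus\{k\}$ meets $T$.
For $m=1$, both (a) and (b) hold.
For $m\ge2$, the node $1$ is admissible unless $T=\{1\}$, and the node $m$ is admissible unless $T=\{m\}$.
So (a) forces $T=\{1\}$ or $T=\{m\}$.
In that case the opposite end is the only admissible node, and (a) and (b) both hold.
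\end{proof}

\section{Further Questions}\label{sec:further}

\subsection{On isomorphisms}
For arbitrary $P$, the image of $\psi$ is the subalgebra generated by the invariants of degree one.
The local maps \eqref{eq:local} are always injective, but this does not formally imply injectivity on hypercohomology.

\begin{question}
Is $\psi$ injective for every $W$-symmetric polytope?
\end{question}

\subsection{On topological counterparts}
It is remarked in \cite[\S1]{Gon26} that the polytopal algebra may lack a topological counterpart when $W$ is not crystallographic.
This does happen, already in rank three.

\begin{proposition}\label{prop:H3}
Let $W$ be of type $H_3$ and let $\lambda$ lie in the interior of $C$.
The graded algebra $\A(P_\lambda/W)\cong\A(P_\lambda)^W$ is not of the form $B\otimes_\Q\R$ for any graded $\Q$-algebra $B$.
In particular, even after doubling degrees, it is not the real cohomology ring of a topological space.
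\end{proposition}

\begin{proof}
For $J\subset K$, the barycenter of $\conv(W_J\lambda)$ lies in $P_\lambda/W$, on the walls $H_k$ with $k\in J$, and on the facets $F_k$ with $k\notin J$.
On the other hand, $F_k$ does not meet $H_k$, because $\ip{w\lambda,\alpha_k}>0$ for all $w\in W_{K\setminus\{k\}}$.
So the Stanley--Reisner ideal of $P_\lambda/W$ is generated by the three products $X_{F_k}Y_k$.
The linear relation for $\xi=\alpha_k$ expresses $X_{F_k}$ as a positive multiple of $\sum_j\ip{\alpha_k,\alpha_j}Y_j$.
With $\varphi=(1+\sqrt5)/2$, we get $\A(P_\lambda/W)=\R[Y_1,Y_2,Y_3]/(q_1,q_2,q_3)$, where
\[
q_1=Y_1(2Y_1-\varphi Y_2),\qquad q_2=Y_2(2Y_2-\varphi Y_1-Y_3),\qquad q_3=Y_3(2Y_3-Y_2).
\]
The span of $q_1,q_2,q_3$ is the kernel of $\Sym^2\A^1\to\A^2$.
If the algebra had a rational form, the plane curve of singular conics in this net would be isomorphic to a curve defined over $\Q$.

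Put $a=\varphi^2$.
The conic $sq_1+tq_2+uq_3$ is singular if and only if
\[
16stu=s(t+u)^2+a\,u(s+t)^2 .
\]
In the chart $t=1$, with $su\ne0$, this reads
\[
a(s+s^{-1})+(u+u^{-1})=14-2a .
\]
The curve is thus a double cover of the $s$-line, branched where $s+s^{-1}=b_\pm:=(14-2a\pm2)/a$.
As $b_+>b_->2$, there are four distinct branch points $s_+^{\pm1},s_-^{\pm1}$, and the curve has genus one.
Their cross-ratio $\mu=(s_+-s_-)^2/(s_+s_--1)^2$ satisfies
\[
\nu:=\mu+\mu^{-1}+2=\Bigl(\frac{b_+b_--4}{b_+-b_-}\Bigr)^2=\Bigl(\frac{48}{a}-14\Bigr)^2 .
\]
The $j$-invariant of the curve is $256(\nu-3)^3/(\nu-4)\in\Q(\sqrt5)$.
This expression is strictly increasing in $\nu$ for $\nu>9/2$.
Galois conjugation replaces $a$ by $1/a$.
It therefore replaces $\nu$, which lies between $18$ and $19$, by a number larger than $10^4$.
Hence $j$ differs from its conjugate and is irrational, so there is no rational form.

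Finally, if a space has finite-dimensional real cohomology, then its rational cohomology ring is a rational form of its real cohomology ring.
\end{proof}

\subsection{On representations}
Gong also asks when $\A(P)$ is a permutation representation of $W$ \cite[Question 2]{Gon26}.
This is so for the permutohedra of Weyl groups by Stembridge \cite{Ste94}, and for all smooth projective toric varieties by Gui--Qin--Shen--Xiong \cite{GQSX26}.
Theorem~\ref{thm:main} shows that degeneracy does no harm to the invariants of a simple polytope.
It can, however, destroy the permutation property.

\begin{example}
Let $W$ be of type $G_2$, and let $P$ be a $W$-symmetric $12$-gon with a vertex on each of the twelve rays of the mirrors.
One may take five times the short roots and three times the long roots as the vertices, so $P$ can be rational.
The group permutes the edges simply transitively, and it acts trivially on $\A^0(P)$ and $\A^2(P)$.
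So the character of $\A(P)$ is $2+\chi_{\mathrm{reg}}-\chi_V$.
If $\rho$ is the rotation by $\pi/3$, its values at $1,\rho,\rho^2,\rho^3$ are $12,1,3,4$.
Its value at every reflection is $2$.

Suppose that this is the character of a $W$-set.
The first four values show that $\langle\rho\rangle$ has exactly one orbit of each size $m=1,2,3,6$.
Each of these orbits is then $W$-stable.
Identify it with $\Z/m$ so that $\rho$ acts by $i\mapsto i+1$.
A reflection $r$ acts by $i\mapsto c-i$ for some $c$, and $\rho r$ acts by $i\mapsto c+1-i$.
These two maps have two fixed points in total, for every $m$.
Summing over the four orbits gives $8$, whereas the character gives $2+2=4$.
Hence $\A(P)$ is not a permutation representation.
\end{example}

\begin{question}
For which Weyl groups $W$ is $\A(P)$ a permutation representation for every simple $W$-symmetric polytope $P$, degenerate or not?
\end{question}

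\end{document}
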